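\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\bb}[1]{\mathbf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}

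\title{Hodge classes on the character stacks of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The real cohomology of the stack of $G$-local systems on any normal complex variety, proper or not, is spanned by Hodge classes when $G$ is reductive. The rational cohomology need not be, even for a smooth projective surface.
\end{abstract}

\maketitle

Fix a connected space $X$ with finitely generated fundamental group $\Gamma$, and a connected complex reductive group $G$. They determine a representation variety, a character stack and a character variety:
$$R = \Hom(\Gamma, G), \qquad Loc_G(X) = [R/G], \qquad M = R/\!/G.$$
The cohomology of each has a functorial mixed Hodge structure \cite{D3}. For $A = \Q$ or $\R$, the Hodge classes of a variety or stack $Z$ are
$${}^k\Hdg^d(Z, A) = F^k \HH^d(Z,\C) \cap \overline{F}^k \HH^d(Z,\C) \cap W_{2k}\HH^d(Z, A).$$
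These subspaces are linearly independent as $k$ varies, and they are preserved by pullback along algebraic maps.

Settling a conjecture of Hausel and Rodriguez-Villegas \cite{HRV}, Shende \cite{Sh} proved that the tautological classes are Hodge. For $\xi \in \HH^{2k}(BG,\Q)$ and $C \in \HH_i(X,\Q)$, the corresponding K\"unneth component of the characteristic class of the universal bundle satisfies
\begin{equation}\label{eq:shende}
\int_C \xi \in {}^k\Hdg^{2k-i}(Loc_G(X), \Q).
\end{equation}
When $Z$ is the twisted $PGL_n$ character variety of a compact Riemann surface, these classes generate the cohomology \cite{Ma}, and he deduced that \emph{every} class is a sum of Hodge classes:
\begin{equation}\label{eq:split}
\HH^d(Z, A) = \bigoplus_k {}^k\Hdg^d(Z, A).
\end{equation}
Mellit \cite{Me} used cell decompositions to prove \eqref{eq:split} over $\R$ for generic $GL_n$ character varieties of punctured curves whose local eigenvalues have absolute value one. De Amorin \cite{dA} extended the cell decompositions to reductive groups. For curves the weight filtration is also described by the $P=W$ theorem \cite{MS, HMMS}; see \cite{Su} for reductive groups.

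In general the tautological classes do not generate, and $Loc_G(X)$ is singular and has no known cell decomposition. We show that \eqref{eq:split} nevertheless holds over $\R$ for all normal varieties $X$, with no condition on the monodromy at infinity (Theorem A). We then show that it can fail over $\Q$ (Theorem B).

Let $K \subset G$ be a maximal compact subgroup and $\sigma$ the antiholomorphic involution of $G$ fixing $K$. It acts on $R$, $Loc_G(X)$ and $M$.

\begin{TheoremA}
Let $X$ be a connected normal complex algebraic variety, not necessarily proper. Then $\sigma : R \to R$ is $K$-equivariantly homotopic to the identity. If $Z$ is any of $R$, $Loc_G(X)$, $M$, then for all $d$
$$\HH^d(Z, \R) = \bigoplus_k {}^k\Hdg^d(Z, \R).$$
\end{TheoremA}

\begin{proof}
Embed $G \subset GL_n$ so that $\sigma(g) = (g^*)^{-1}$. By Chow's lemma and resolution of singularities there is a proper birational map $\nu : X' \to X$ with $X'$ smooth and quasi-projective. Since $X$ is normal, the fibres of $\nu$ are connected and $\pi_1(X', o) \to \Gamma$ is onto. Each $\rho \in R$ gives a flat bundle $(E_\rho, \nabla)$ on $X'$, with fibre $\C^n$ at the base point $o$.

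A hermitian metric $h$ on $E_\rho$ decomposes the connection as $\nabla = \nabla^u + \theta + \theta^*$, with $\nabla^u$ unitary and $\theta$ of type $(1,0)$. The metric is \emph{pluriharmonic} if
$$\nabla_\lambda = \nabla^u + \lambda\theta + \bar\lambda\theta^*$$
is flat whenever $|\lambda| = 1$. The coefficients $a_j(\theta)$ of $\det(t - \theta)$ are then holomorphic symmetric differentials. Fix a smooth projective compactification $\overline{X'}$ with simple normal crossing boundary $D$. We call a pluriharmonic metric \emph{admissible} if it is tame and pure imaginary in the sense of \cite{Mo1}. This means that $a_j(\theta) \in \HH^0(\overline{X'}, \mathrm{Sym}^j \Omega^1(\log D))$, and that the residue of $\det(t-\theta)$ along each component of $D$ has purely imaginary roots. Put
$$\cH = \{\rho \in R : E_\rho \text{ has an admissible metric which is the standard one at } o\}.$$
In the appendix we prove three facts.
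\begin{itemize}
\item For an admissible metric, every flat tensor is killed by $\nabla^u$, $\theta$ and $\theta^*$ (Lemma \ref{lem:flat}).
\item For $\rho \in \cH$ the metric $h_\rho$ in the definition is unique, and it depends continuously on $\rho$ in the $C^\infty_{loc}$ topology (Lemma \ref{lem:proper}).
\item The inclusion $\iota : \cH \to R$ is a $K$-equivariant homotopy equivalence (Lemma \ref{lem:slice}).
\end{itemize}

For $\rho \in \cH$, let $\rho_\lambda : \pi_1(X', o) \to GL_n$ be the monodromy of the connection $\nabla_\lambda$ formed with $h_\rho$. It is continuous in $(\rho, \lambda)$ and $K$-equivariant in $\rho$. A reductive subgroup of $GL_n$ is the common stabilizer of the tensors that it fixes \cite[Prop. 3.1]{D}. By the first fact these tensors give $\nabla_\lambda$-flat sections, so $\rho_\lambda$ takes values in $G$.

We claim that $\rho_\lambda$ factors through $\Gamma$. Since $\nu$ is proper with connected fibres, it is enough to show that $\nabla_\lambda$ has trivial monodromy on each fibre $\Phi$. Near $\Phi$ the bundle $E_\rho$ has a flat frame. For a flat section $s$ the function $|s|^2$ is plurisubharmonic, by \eqref{eq:bochner} below, so it is constant on $\Phi$. Thus $h_\rho$ is constant on $\Phi$ in a flat frame. If we stratify $\Phi$ by smooth subvarieties, then $\theta + \theta^*$ restricts to zero on each stratum, and by type so do $\theta$ and $\theta^*$. Every loop in $\Phi$ is homotopic to a piecewise $C^1$ semialgebraic loop, which is tangent to a stratum at all but finitely many times. Along such a loop $\nabla_\lambda = \nabla$. This proves the claim.

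So $\rho_\lambda \in R$. We have $\rho_1 = \rho$. The identity $d\,h(s,s') = h(\nabla_1 s, s') + h(s, \nabla_{-1}s')$ gives $\rho_{-1} = \sigma(\rho)$. Moving $\lambda$ along a half circle yields a $K$-homotopy from $\iota$ to $\sigma\iota$, and the third fact gives $\sigma \simeq \mathrm{id}$.

We have $\HH^*(Loc_G(X)) = \HH^*_K(R)$, and $\HH^*(M) = \HH^*(R/K)$ by (d) in the appendix. Hence $\sigma^*$ is the identity on $\HH^*(Z)$, with any coefficients. But $\sigma$ is the complex conjugation of a real form of $Z$, so $\sigma^* F^p = \overline{F}^p$. Therefore $F = \overline{F}$. On $Gr^W_m$ the two filtrations are $m$-opposed, so $Gr^W_m$ vanishes for odd $m$ and has type $(k,k)$ for $m = 2k$. Thus $F^k \cap W_{2k}$ maps isomorphically to $Gr^W_{2k}$, and it is defined over $\R$.
\end{proof}

\begin{remark}
The rotation of $\theta$ is due to Hitchin \cite{H} and Simpson \cite{S2}. It defines a continuous circle action on $M$ when $X$ is smooth and projective \cite{S3}, and on the locus of unipotent local monodromy when $X$ is an open curve \cite{BBT}. In general it does not act on $\cH$, because it moves the residues off the imaginary axis. The proof above does not ask $\rho_\lambda$ to stay in $\cH$. What it needs instead is a compactness statement that is uniform in the local monodromy, and this comes from Lemma \ref{lem:energy}. For free groups and nilpotent groups, the homotopy also follows from the known retractions of $R$ onto $\Hom(\Gamma,K)$ \cite{FL, Ber}.
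\end{remark}

\begin{remark}
The theorem covers braid groups and fundamental groups of hyperplane arrangement complements. Every finite group $\Delta$ acts freely on some simply connected smooth projective variety $X_\Delta$ \cite{Se}, and $\pi_1([X/\Delta]) = \pi_1((X \times X_\Delta)/\Delta)$. So it also covers mapping class groups.

Normality cannot be dropped. Every finitely presented group is the fundamental group of an irreducible projective variety \cite{S4}. For the figure eight knot group and $G = SL_2$, the variety $M$ is a curve with a component of genus one, so $\HH^1(M) \subset \HH^1(Loc_G(X))$ has a piece of weight one.
\end{remark}

The homotopy gives more than \eqref{eq:split}. Recall from \cite{Bei} that the absolute Hodge cohomology $\HH^d_{\abs}(Z, A(k))$ is the group of maps $A \to R\Gamma(Z)(k)[d]$ in the derived category of mixed Hodge structures. There is a functorial exact sequence
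\begin{equation}\label{eq:abs}
0 \to \Ext^1_{MHS}(A, \HH^{d-1}(Z)(k)) \to \HH^d_{\abs}(Z, A(k)) \to {}^k\Hdg^d(Z,A) \to 0,
\end{equation}
where the last map includes division by $(2\pi i)^k$. Since $BG$ has no odd cohomology, each $\xi \in \HH^{2k}(BG,\Q)$ has a unique lift $\hat\xi$. The proof of \eqref{eq:shende} uses an algebraic evaluation map $Loc_G(X) \times \Delta_X \to BG$, where $\Delta_X$ is a simplicial set modelling $X$. This map provides canonical lifts $\int_C \hat\xi$ of the tautological classes. A relation among the tautological classes thus produces a secondary class in the left term of \eqref{eq:abs}. The next statement says that over $\R$ these all vanish. It is in the spirit of Reznikov's theorem on the regulators of a single flat bundle \cite{Re}.

\begin{corollary}
Let $X$ be as in Theorem A. For $Z = Loc_G(X)$ and $A = \R$, the sequences \eqref{eq:abs} have a canonical multiplicative splitting which sends $\int_C \xi$ to $\int_C \hat\xi$. In particular, every polynomial relation among the tautological classes holds in real absolute Hodge cohomology.
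\end{corollary}

\begin{proof}
The real structure $\sigma$, composed with conjugation of coefficients, is a ring involution of $\HH^*_{\abs}(Z,\R(*))$. As $\sigma^* = 1$, it acts on the outer terms of \eqref{eq:abs} by conjugation alone. The right term lies in $\HH^d(Z, (2\pi i)^k\R)$, where the action is $(-1)^k$. The left term is a subquotient of $\HH^{d-1}(Z, \C/(2\pi i)^k \R)$, where it is $(-1)^{k-1}$. So the $(-1)^k$ eigenspaces give a multiplicative splitting. They contain the classes $\int_C\hat\xi$, because the evaluation map commutes with $\sigma$, which acts trivially on $\HH^*(BG) = \HH^*(BK)$.
\end{proof}

\begin{corollary}
Let $X$ and $Z$ be as in Theorem A, and define $Z$ over $\Q$ using the split form of $G$. For all $d$ and $m \geq 1$, the action of $\mathrm{Gal}(\overline{\Q}/\Q)$ on $\HH^d_{\text{\'et}}(Z_{\overline{\Q}}, \Z/m)$ factors through the Galois group of a totally real or CM field.
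\end{corollary}

\begin{proof}
We may take $\sigma(g) = \vartheta(\bar g)$, where $\vartheta$ is a Chevalley involution defined over $\Q$. By Theorem A, complex conjugation acts as $\vartheta^*$, which commutes with the Galois action. So complex conjugation is central in the image of the Galois group.
\end{proof}

The classes \eqref{eq:shende} are rational, and so is the decomposition \eqref{eq:split} obtained from them in \cite{Sh}. One would therefore expect Theorem A to hold over $\Q$. It does not.

\begin{TheoremB}
There is a smooth projective surface $X$ such that $\HH^3(Loc_{GL_{25}}(X), \Q)$ is not spanned by rational Hodge classes.
\end{TheoremB}

The obstruction is that $\arccos(-1/4)$ is not a rational multiple of $\pi$. We first describe the group and prove two lemmas. Until the appendix, homology and cohomology have rational coefficients.

Let $T = \{z \in \G_m^5 : z_1 \cdots z_5 = 1\}$, let $\Lambda$ be its character lattice, and put $\Gamma = \Lambda \rtimes A_5$. For a subgroup $H \subset A_5$, a point $z \in T^H$ and a representation $\tau$ of $H$, write
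$$I_H(z, \tau) = \Ind_{\Lambda \rtimes H}^{\Gamma}(z \otimes \tau).$$
This is semisimple. By Clifford theory, the irreducible representations of $\Gamma$ are those for which $H$ is the stabilizer of $z$ and $\tau$ is irreducible, and $(z,\tau)$ is unique up to conjugacy. We call an irreducible representation \emph{central} if $z \in T^{A_5} = \mu_5$, and then denote it by $z \otimes \tau$.

The irreducible representations of $A_5$ are $\bb1, \bb3, \bb3', \bb4, \bb5$. Their traces on a suitable $5$-cycle $c$ are $1, \varphi, \varphi', -1, 0$, where $\varphi, \varphi' = (1 \pm \sqrt5)/2$. The characters of $\bb3$ and $\bb3'$ differ only on $5$-cycles, and a $5$-cycle fixes no point of $T \setminus \mu_5$. So a noncentral irreducible representation contains $\bb3$ and $\bb3'$ equally often. Those of dimension less than $20$ restrict to $A_5$ as follows:
\begin{equation}\label{eq:table}
\begin{array}{ll}
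H \cong A_4: & \bb1 + \bb4, \qquad \bb5, \qquad \bb5, \qquad \bb3 + \bb3' + \bb4 + \bb5; \\[2pt]
H \cong S_3: & \bb1 + \bb4 + \bb5, \qquad \bb3 + \bb3' + \bb4.
\end{array}
\end{equation}

Let $H_0 = \langle (123) \rangle$, and let $\chi$ be a nontrivial character of it. For $j = 4, 5$ let $H_j \cong A_4$ be the stabilizer of $j$. The character $\chi$ extends uniquely to $H_j$. Let $\pi_j$ be the three-dimensional irreducible representation of $H_j$. Put
$$S = T^{H_0} \cong \G_m^2, \qquad T_j = T^{H_j}, \qquad \cC = T_4 \cup T_5 \subset S.$$
Each $T_j$ is isomorphic to $\G_m$ by the coordinate $z_1$, and the curve $\cC$ has five nodes, at the points of $\mu_5$. We use three families of representations, of dimensions $20$, $5$ and $15$:
$$P_z = I_{H_0}(z,\chi) \ \ (z \in S), \qquad V_z = I_{H_j}(z,\chi) \ \ (z \in T_j), \qquad Q_u = I_{H_5}((u,u,u,u,u^{-4}), \pi_5) \ \ (u \in \G_m).$$
On both branches, identify the $A_5$-module underlying $V_z$ with $\bb5$. Then $V$ is a single family over $\cC$. The element $w = (12)(45)$ exchanges the branches and inverts $\chi$. So $z \mapsto V_z$ is a bijection from $\cC$ to the isomorphism classes of representations of $\Gamma$ that restrict to $\bb5$.

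The map $\HH_1(T_4) \oplus \HH_1(T_5) \to \HH_1(S)$ is an isomorphism. Hence the kernel of $\HH_1(\cC) \to \HH_1(S)$ maps isomorphically to $\HH_1$ of the dual graph of $\cC$, and is a Hodge substructure of type $(0,0)$. Fix $\zeta_0 \in \mu_5 \setminus \{1\}$, and let $\gamma$ be the element of this kernel which passes from $T_4$ to $T_5$ at the node $1$ and returns at the node $\zeta_0$.

Let $J = \G_m^3 \times GL_2$ be the automorphism group of the $A_5$-module $V_1 \oplus Q_1 = \bb3 + \bb3' + \bb4 + 2\cdot\bb5$. Let $\delta : J \to \G_m$ be the ratio of the scalars by which it acts on $\bb3$ and on $\bb3'$. For $g \in J$, define a family $P^g$ over $\cC$ to be $V_z \oplus Q_{z_1}$ on $T_5$, and the conjugate of $V_z \oplus Q_{z_1}$ by $g$ on $T_4$. The two definitions agree at the nodes, where $\Lambda$ acts by scalars.

\begin{lemma}\label{lem:angle}
There is $g_0 \in J$ with $P|_{\cC} \cong P^{g_0}$ and $\delta(g_0) = (-7 \pm \sqrt{-15})/8$.
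\end{lemma}

\begin{proof}
We have $\Ind_{H_0}^{H_j}\chi = \chi \oplus \pi_j$. Induction in stages gives isomorphisms $\phi_j : P_z \to V_z \oplus Q_{z_1}$ for $z \in T_j$, which as linear maps do not depend on $z$. Take $g_0 = \phi_5\phi_4^{-1}$.

Write $Q_u = \C[A_5] \otimes_{H_5} \pi_5$, and let $p, \bar p \in \pi_5$ be eigenvectors of $H_0$ with characters $\chi, \bar\chi$. We may take the $Q$-components of $\phi_5$ and $\phi_4$ to send the generator of $P_z$ to $1 \otimes p$ and $w \otimes \bar p$ respectively. Realize $\bb3$ and $\bb3'$ on the space $\pi_5$, extending the action of $H_5$, and let $w$ act in them by $r$ and $r'$. The scalars $b, b'$ by which $g_0$ acts on $\bb3, \bb3'$ satisfy $b\,r\bar p = p = b' r' \bar p$. So $\delta(g_0) = b/b'$ is the eigenvalue of $r' r^{-1}$ on $p$.

Use the standard coordinates for the icosahedron. The group $H_5$ acts on $\R^3$ by cyclic permutations and even sign changes, $H_0$ rotates about $(1,1,1)$, and $w$ is the half turn about $(-1, \varphi, \varphi')$. The other three-dimensional representation is the Galois conjugate, in which $w$ is the half turn about $(-1,\varphi',\varphi)$. Both axes are perpendicular to $(1,1,1)$, and the angle $\alpha$ between them has $\cos\alpha = (1 + 2\varphi\varphi')/4 = -1/4$. So $r'r^{-1}$ is a rotation about $(1,1,1)$ through $\pm 2\alpha$, and $\delta(g_0) = e^{\pm 2i\alpha}$.
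\end{proof}

Let $\cX$ be the connected component of $[\Hom(\Gamma, GL_{25})/GL_{25}]$ containing $V_1 \oplus P_1$, and let $M_0$ be the corresponding component of the character variety. Every $\rho \in \cX$ restricts to $\bb3 + \bb3' + \bb4 + 3 \cdot \bb5$ on $A_5$. So there is a line bundle $\cL$ on $\cX$ with fibres
$$\cL_\rho = \Hom_{A_5}(\bb3, \rho) \otimes \Hom_{A_5}(\bb3', \rho)^{-1}.$$
For $\zeta \in \mu_5$, let $\cY_\zeta \subset \cX$ and $Y_\zeta \subset M_0$ be the loci where $\zeta \otimes \bb3$ is a composition factor. These are disjoint for distinct $\zeta$.

\begin{lemma}\label{lem:class}
The loci $\cY_\zeta$ are closed. There is a class $\beta \in \HH^1(\cY_1)$ with value $1$ on the image of $\gamma$ under $z \mapsto V_z \oplus P_1$, and a class $\eta \in \HH^3(\cX)$ which vanishes on $\cX \setminus \cY_1$ and restricts to $c_1(\cL)\,\beta$ on $\cY_1$.
\end{lemma}

\begin{proof}
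Let $\rho \in Y_\zeta$. The factor containing $\bb3'$ does not contain $\bb3$, so it is central, say $\zeta' \otimes \bb3'$. By \eqref{eq:table}, the remaining factors are some $\zeta'' \otimes \bb4$ and three of the $V_z$. For $\lambda \in \Lambda$ the element $\lambda c$ has order $5$, so its trace is constant on $\cX$. That trace is $\varphi + \varphi' - 1 = 0$, and hence
$$\varphi\, \lambda(\zeta) + \varphi' \lambda(\zeta') - \lambda(\zeta'') = 0 \qquad \text{for all } \lambda \in \Lambda.$$
Independence of characters gives $\zeta = \zeta' = \zeta''$. So $Y_\zeta$ is the image of an injective map $\mathrm{Sym}^3\cC \to M_0$. This map is proper, because the $\Lambda$-weights of a representation depend continuously on its class in $M_0$. Thus $Y_\zeta$ is closed and homeomorphic to $\mathrm{Sym}^3 \cC$. Since $\HH_1(\mathrm{Sym}^3\cC) = \HH_1(\cC)$, we can choose $\beta$ to come from $\HH^1(Y_1)$.

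Let $U = M_0 \setminus \bigcup Y_\zeta$. In a semisimple representation over $U$, the summands $\bb3$ and $\bb3'$ lie in the same irreducible factor, which has multiplicity one. Its automorphisms therefore act trivially on $\cL$. By Kempf's descent lemma \cite[Thm. 10.3]{A}, $\cL$ descends to $U$. We claim that it is flat there.

The families $\bigoplus_i I_{H^{(i)}}(z^{(i)}, \tau_i)$ give a finite surjection $\widetilde M \to M_0$, where $\widetilde{M}$ is a finite disjoint union of components of varieties $\prod_i T^{H^{(i)}}$. On each component the underlying $A_5$-module is constant, and we trivialize $\cL$ by a constant section. The descent datum of $\cL|_U$ is then a continuous function $f$ on the part of $\widetilde M \times_{M_0} \widetilde M$ over $U$. Its value at a pair of points is computed by any isomorphism between the two representations. Such an isomorphism is an $A_5$-isomorphism that matches the $\Lambda$-weight spaces. So the set of isomorphisms depends only on the two components and on the pattern of coincidences among the weights. There are finitely many patterns. Hence $f$ takes finitely many values and is locally constant. Local systems descend along proper surjections, so $\cL|_U$ comes from a rank one local system, as claimed.

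Thus $c_1(\cL)$ vanishes away from $\bigcup \cY_\zeta$, and it lifts to $\bigoplus_\zeta \HH^2(\cX, \cX \setminus \cY_\zeta)$. Extend $\beta$ to a neighbourhood of $Y_1$ and multiply it by the component of the lift at $\zeta = 1$. By excision the product lies in $\HH^3(\cX, \cX\setminus\cY_1)$. Let $\eta$ be its image in $\HH^3(\cX)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $E$ be an elliptic curve. The smooth projective variety $((\Lambda \otimes E) \times X_{A_5})/A_5$ has fundamental group $\Lambda^2 \rtimes A_5$, and so does a general surface $X$ cut out of it by hyperplanes. This group retracts onto $\Gamma$, so $\HH^3(\cX)$ is a quotient of $\HH^3(Loc_{GL_{25}}(X))$ as a mixed Hodge structure. It therefore suffices to show that $\eta$ is not a sum of rational Hodge classes.

Suppose that $\eta = \sum \eta_k$ with $\eta_k \in {}^k\Hdg^3(\cX,\Q)$. By \eqref{eq:abs}, $\eta_1$ lifts to some $\hat\eta \in \HH^3_{\abs}(\cX,\Q(1))$. Consider
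$$\psi : \cC \times \cC \times J \to \cX, \qquad (s, z, g) \mapsto V_s \oplus P^g_z.$$
The class $\gamma \times \gamma$ has type $(0,0)$, and $\cC^2$ has no cohomology above degree $2$. So $\gamma\times\gamma$ defines a morphism $R\Gamma(\cC^2) \to \Q[-2]$ in the derived category of mixed Hodge structures, and we can form
$$v = \int_{\gamma\times\gamma} \psi^*\hat\eta \ \in\ \HH^1_{\abs}(J, \Q(1)) = \mathcal{O}(J)^\times \otimes \Q.$$
We compute $v$ up to a constant, and then evaluate it at two points.

Since $\HH^1(J)$ has type $(1,1)$, the classes $\eta_k$ with $k \neq 1$ map to zero in it. So the class of $v$ in $\HH^1(J)$ is $\int_{\gamma\times\gamma}\psi^*\eta$. Let $\ell$ be a loop in $J$ based at $1$. Up to homotopy, $\cC$ consists of $T_4$ and $T_5$ joined by five intervals. Over $T_j \times J$ the family $P^g_z$ is isomorphic to one pulled back from $T_j$, and these two families are glued by $g$ along each interval. So the image of $\gamma \times \ell$ under $(z,g) \mapsto P^g_z$ is homologous to $\pm(\ell_1 - \ell_{\zeta_0})$. Here $\ell_\zeta$ is the family over the $2$-sphere with fibre $P_\zeta$ and clutching function $\ell$. After adding $V_s$, the cycle $\gamma \times \ell_\zeta$ lies in $\cY_\zeta$. By Lemma \ref{lem:class}, $\eta$ vanishes on $\gamma \times \ell_{\zeta_0}$, and its value on $\gamma \times \ell_1$ is, up to sign, the winding number of $\delta \circ \ell$. Therefore
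\begin{equation}\label{eq:unit}
v = \text{constant} \cdot \delta^{\pm 1}.
\end{equation}

For $g = g_0$ and for $g = 1$, the restriction of $\psi$ to $\cC^2 \times \{g\}$ factors respectively through
$$\cC \times S \to \cX, \ \ (s,z) \mapsto V_s \oplus P_z, \qquad\qquad \cC \times \cC \times \G_m \to \cX, \ \ (s,z,u) \mapsto V_s \oplus V_z \oplus Q_u.$$
Let $Z$ be either source. The preimage of $\cY_1$ in $Z$ is the locus where the last coordinate is $1$. The cohomology of a torus of positive dimension injects into that of the complement of a point. So $\eta$ pulls back to zero on $Z$, and hence so does $\eta_1$. By \eqref{eq:abs}, the pullback of $\hat\eta$ is a class $e \in \Ext^1_{MHS}(\Q, \HH^2(Z)(1))$. The value
$$v(g) \in \Ext^1_{MHS}(\Q,\Q(1)) = \C^\times \otimes \Q$$
is obtained by pairing $e$ with the image of $\gamma\times\gamma$ in $\HH_2(Z)$.

In the first case this image is zero, since $\gamma$ dies in $\HH_1(S)$. In the second case it is $\gamma \times \gamma \times pt$, since $z_1 : \cC \to \G_m$ extends to $S$ and so kills $\gamma$. Exchanging $s$ and $z$ changes the sign of this cycle. It does not change the map to $\cX$, up to isomorphism, and so it fixes $e$. The pairing therefore vanishes again.

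Thus $v(g_0) = v(1)$, and by \eqref{eq:unit} the number $\delta(g_0)$ is a root of unity. But by Lemma \ref{lem:angle} it has trace $-7/4$, so it is not an algebraic integer.
\end{proof}

Run over $\R$, the same argument yields only $|\delta(g_0)| = 1$, which is true, in agreement with Theorem A. We have not decided whether \eqref{eq:split} holds over $\Q$ for the full stack $Loc_G(X)$ when $X$ is a compact curve. Nor have we treated nonreductive $G$, which \eqref{eq:shende} allows.

\subsection*{Appendix: admissible metrics in families}

We keep the notation of the proof of Theorem A, and write $\Psi = \theta + \theta^*$. A metric on a flat bundle is an equivariant map from the universal cover to the nonpositively curved space $GL_n/\mathrm{U}(n)$. Its derivative is a constant multiple of $\Psi$, and pluriharmonic metrics give harmonic maps. Near a puncture of a curve we use a local coordinate $z = e^{-y+ix}$. We rely on the following results.

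\begin{enumerate}
\item[(a)] A flat bundle on a smooth quasi-projective variety has an admissible metric if and only if it is semisimple. Admissibility is preserved by algebraic pullback. This is Mochizuki's refinement \cite[Thm. 1.1 and the proof of Thm. 1.2]{Mo1} of a theorem of Jost and Zuo \cite{JZ}.
\item[(b)] For a tame harmonic bundle on a punctured disc, write $\theta = \Theta\, dz/z$. In an orthonormal basis in which $\Theta$ is triangular, its off-diagonal entries are $O(1/y)$ \cite[Thm. 1]{S1}.
\item[(c)] For a harmonic bundle on a disc, $|\theta|$ is bounded on any smaller disc in terms of the two radii, the rank, and a bound for the eigenvalues of $\theta$ \cite[Prop. 2.1]{Mo2}; compare \cite[Lem. 2.7]{S2}.
\item[(d)] There is a closed $K$-stable set $\cN \subset R$ of points with closed $G$-orbit such that $\cN/K \to M$ is a homeomorphism. There is a $K$-equivariant deformation retraction $\kappa : R \to \cN$ over $M$ \cite{N, Sch}. The orbit of $\rho$ is closed if and only if $E_\rho$ is semisimple \cite{Ri}.
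\end{enumerate}

For an admissible metric on a curve, the eigenvalues of $\Theta$ are within $O(|z|^{1/n})$ of the imaginary axis. So (b) gives
\begin{equation}\label{eq:radial}
\Psi(\partial_y) = -(\Theta + \Theta^*) = O(1/y).
\end{equation}
The implied constant may depend on the metric.

\begin{lemma}\label{lem:flat}
Let $s$ be a flat section of a tensor construction on flat bundles with admissible metrics over $X'$. Then $\theta s = \theta^* s = \nabla^u s = 0$.
\end{lemma}

\begin{proof}
This is the usual Bochner argument. Every tangent vector of $X'$ is tangent to a smooth algebraic curve, so we may work on a curve. Assume $s \neq 0$. In conformal coordinates, harmonicity says $\sum_i \nabla^u_i \Psi_i = 0$. Since $\nabla^u s = -\Psi s$, we get
\begin{equation}\label{eq:bochner}
\partial_i |s|^2 = -2\langle \Psi_i s, s\rangle, \qquad \sum_i \partial_i^2 |s|^2 = 4\sum_i |\Psi_i s|^2.
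\end{equation}
By Cauchy--Schwarz, $\log|s|^2$ is subharmonic. By \eqref{eq:radial} it is $O(\log y)$ at each puncture. So it extends to a subharmonic function on the compact curve, and is constant. Now \eqref{eq:bochner} gives $\Psi s = 0$, and we separate types.
\end{proof}

Apply this to an intertwiner $g$ between $\rho_1, \rho_2 \in \cH$, with any admissible metrics that are standard at $o$. It commutes with $\nabla^u$ and $\Psi$. Hence so does its adjoint, which is therefore flat. This has three consequences.
\begin{enumerate}
\item[(i)] The metric $h_\rho$ is unique: take $g = 1$.
\item[(ii)] For $\rho \in \cH$ the stabilizer $G_\rho$ is closed under adjoints, so $K_\rho$ is a maximal compact subgroup of it.
\item[(iii)] If $g \in G$ conjugates $\rho_1 \in \cH$ to $\rho_2 \in \cH$, then so does $g(g^*g)^{-1/2} \in K$.
\end{enumerate}

The energy of an admissible metric is usually infinite. We bound it on a compact set by comparison with a model metric. Comparisons of this kind are used in \cite{JZ, Mo1} for a fixed representation; here the bound must be uniform in the representation.

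\begin{lemma}\label{lem:energy}
Let $\Sigma$ be a smooth connected algebraic curve, written as the union of a compact piece $\Sigma_0$ and a cylinder $\{y \geq 0\}$ at each puncture. Let $\Omega \subset \Hom(\pi_1(\Sigma), GL_n)$ be compact. Then $\int_{\Sigma_0}|\Psi|^2$ is bounded uniformly over all admissible metrics $h$ on flat bundles with monodromy in $\Omega$.
\end{lemma}

\begin{proof}
The monodromy around a cylinder lies in a compact subset of $GL_n$. The arguments of its eigenvalues leave a gap of at least $2\pi/n$. Taking a logarithm cut along the middle of the gap, we write the monodromy as $\exp(2\pi N)$ with $N$ uniformly bounded. After a unitary change of basis, $N$ is upper triangular. Multiplying the flat frame by $\exp(-xN)$ gives a single-valued frame $e_1, \ldots, e_n$ in which $\nabla = d - N\,dx$. Put $\epsilon = 2\pi\sum_j (\mathrm{Re}\,N_{jj})^2$.

For any metric and any $y$ we have
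\begin{equation}\label{eq:lower}
\int_0^{2\pi} |\Psi(\partial_x)|^2\,dx \geq \epsilon.
\end{equation}
Indeed, $\Psi$ is the hermitian part of the connection form in an orthonormal frame. Use the frame obtained from $(e_j)$ by Gram--Schmidt. Then the $j$th diagonal entry of $\Psi(\partial_x)$ has integral $-2\pi\,\mathrm{Re}\,N_{jj}$, and Cauchy--Schwarz gives \eqref{eq:lower}.

Define $h'$ on the cylinder by declaring the frame $(1+y)^{-j}e_j$ orthonormal. In this frame the connection form has entries $-N_{ij}(1+y)^{i-j}dx - j\delta_{ij}(1+y)^{-1}dy$. So
$$|\Psi'|^2 = \epsilon/2\pi + O((1+y)^{-2}),$$
uniformly over $\Omega$. Cover $\Sigma_0$ by finitely many discs, with flat frames obtained by transport along fixed paths. Use a fixed partition of unity to patch the standard metrics in these frames with the metrics on the cylinders. The transition matrices and their derivatives are uniformly bounded. Let $\Sigma_L$ be the union of $\Sigma_0$ with the regions $\{y \leq L\}$, and let $\mathcal{E}_L = \int_{\Sigma_L}|\Psi|^2$. We obtain a metric $h'$ on $\Sigma$ with
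$$\mathcal{E}_L(h') \leq B + L\sum\epsilon,$$
where the sum is over the punctures and $B$ depends only on $\Sigma$ and $\Omega$.

Join $h$ to $h'$ by the pointwise geodesics $h_t = h(e^{tu}\,\cdot\,,\cdot)$. Nonpositive curvature makes $\mathcal{E}_L(h_t)$ convex in $t$. Since $h$ is harmonic, the derivative at $t = 0$ is a boundary term, bounded by a multiple of $\int_{y = L}|\Psi(\partial_y)|\,|u|\,dx$. Both metrics move at speed $O(1/y)$ in the $y$ direction, so $|u| = O(\log y)$. By \eqref{eq:radial}, the boundary term tends to $0$ as $L \to \infty$. With \eqref{eq:lower} this gives
$$\int_{\Sigma_0}|\Psi|^2 + L\sum\epsilon \ \leq\ \mathcal{E}_L(h) \ \leq\ \mathcal{E}_L(h') + o(1) \ \leq\ B + L\sum\epsilon + o(1).$$
Letting $L \to \infty$ with $h$ fixed, we get $\int_{\Sigma_0}|\Psi|^2 \leq B$.
\end{proof}

\begin{lemma}\label{lem:proper}
The map $\cH \to M$ is proper. The map $\rho \mapsto h_\rho$ is continuous on $\cH$ for the $C^\infty_{loc}$ topology on maps from the universal cover of $X'$ to $GL_n/\mathrm{U}(n)$.
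\end{lemma}

\begin{proof}
Let $\rho_m \in \cH$ be a sequence with bounded image in $M$, and let $\theta_m$ be the Higgs fields. By (a) and (d), $\rho_m$ is conjugate to $\kappa(\rho_m)$, and these points stay in a compact set.

A symmetric differential that vanishes on every curve is zero. The spaces $\HH^0(\overline{X'}, \mathrm{Sym}^j\Omega^1(\log D))$ with $j \leq n$ are finite-dimensional, so finitely many smooth curves $\Sigma \subset X'$ detect all their nonzero elements. On each of these spaces, the function $a \mapsto \sum_\Sigma\int_{\Sigma_0}|a|^{2/j}$ is continuous, homogeneous of positive degree, and positive away from $0$. It is therefore proper. Since $|a_j(\theta)|^{2/j}$ is at most a constant times $|\Psi|^2$, Lemma \ref{lem:energy} shows that the $a_j(\theta_m)$ are bounded.

By (c), applied to coordinate discs, $|\theta_m|$ is then locally uniformly bounded on $X'$. So the harmonic maps $h_{\rho_m}$ are locally uniformly Lipschitz, and they agree at a fixed lift of $o$. By Arzel\`a--Ascoli and elliptic regularity, a subsequence converges in $C^\infty_{loc}$ to a pluriharmonic map $h$. By equivariance, each sequence $\rho_m(\gamma)$, for $\gamma \in \Gamma$, is bounded in $G$. Passing to a further subsequence, $\rho_m \to \rho$ in $R$, and $h$ is $\rho$-equivariant. Admissibility is a closed condition on the coefficients $a_j$, so $h$ is admissible. Thus $\rho \in \cH$ and $h = h_\rho$.

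This proves properness. Applied to every subsequence of a convergent sequence in $\cH$, it also proves continuity, by (i).
\end{proof}

\begin{lemma}\label{lem:slice}
The map $\kappa|_{\cH} : \cH \to \cN$ is a homeomorphism. Hence $\cH \subset R$ is a $K$-equivariant homotopy equivalence.
\end{lemma}

\begin{proof}
We first show that every closed orbit meets $\cH$. Let $\rho$ have closed orbit, and let $h$ be an admissible metric on $E_\rho$. Let $K'$ be the compact subgroup of $G$ preserving $h$ at $o$. Apply Lemma \ref{lem:flat} to the tensors fixed by $G$. It shows that the holonomy of $\nabla^u$ lies in $K'$, and that for every tangent vector $v$ the $\nabla^u$-parallel transports of $i\Psi(v)$ to $o$ lie in $\mathrm{Lie}\,K'$. After conjugating $\rho$ we may assume $K' \subset K$. The standard metric at $o$ then extends to a $\nabla^u$-parallel metric for which $\Psi$ is self-adjoint. This metric has the same $\nabla^u$ and $\theta$ as $h$, so it is admissible, and $\rho \in \cH$.

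Together with (iii), this shows that $\cH/K \to \cN/K = M$ is bijective. For $\rho \in \cH$ we have $K_\rho \subset K_{\kappa(\rho)}$. The latter is a compact subgroup of a conjugate of $G_\rho$, so by (ii) it embeds in $K_\rho$. Comparing dimensions and numbers of components gives $K_\rho = K_{\kappa(\rho)}$. So $\kappa|_\cH$ is a continuous bijection. It is proper by Lemma \ref{lem:proper}, and hence it is a homeomorphism.
\end{proof}

\end{document}
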